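# The Helmholtz equation on an arbitrary periodic graph: a sharp limiting absorption principle and the scattering matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Isozaki and Morioka described all solutions of $(H-\lambda)u=0$ in the Agmon–Hörmander space $B^*$ by their incoming and outgoing amplitudes. They treated finite perturbations of lattices whose bands meet at only finitely many energies, and they excluded thresholds and eigenvalues. We prove such a description for every periodic graph and every short-range perturbation, allowing band crossings, Dirac points and embedded eigenvalues. We also determine exactly at which energies it holds for all short-range perturbations. The main tool is a two-sided geometric estimate for the $B\to B^*$ norm of the free resolvent, valid for every analytic Hermitian symbol.

## 1. Results

### 1.1 Setting

Let $d\ge2$. Let $h$ be a real-analytic function on $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ with values in the Hermitian $N\times N$ matrices, and let $\lambda_1(x)\le\dots\le\lambda_N(x)$ be its eigenvalues. For $u:\mathbb Z^d\to\mathbb C^N$ put $\hat u(x)=(2\pi)^{-d/2}\sum u(n)e^{-in\cdot x}$, and write $G(D)$ for multiplication of $\hat u$ by $G$. Set
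$$H_0=h(D),\qquad R_0(z)=(H_0-z)^{-1}.$$
Every periodic Schrödinger operator on a locally finite $\mathbb Z^d$-periodic graph with finitely many vertices per cell has this form.

Let $\Omega_0=\{0\}$ and $\Omega_j=\{2^{j-1}\le|n|<2^j\}$. The space $B$ and its dual $B^*$ have the norms
$$\|f\|_B=\sum_j2^{j/2}\|f\|_{\ell^2(\Omega_j)},\qquad \|u\|_{B^*}=\sup_j2^{-j/2}\|u\|_{\ell^2(\Omega_j)}.$$
Let $B_0^*$ be the closure in $B^*$ of the finitely supported sequences. We write $u\simeq v$ if $u-v\in B_0^*$. Inner products are linear in the first argument.

An operator $V$ is **short range** if it is compact from $B^*$ to $B$ and $\langle Vu,v\rangle=\langle u,Vv\rangle$ for $u,v\in B^*$. We put $H=H_0+V$ and $R(z)=(H-z)^{-1}$. The main examples are the Hermitian kernels with
$$V(n,n')=0\ \text{ for large }|n-n'|,\qquad \sum_j2^j\sup_{n\in\Omega_j,\ n'}\|V(n,n')\|<\infty. \tag{SR}$$
These are norm limits of finite matrices. They include potentials and changes of edge weights of size $O(|n|^{-1-\epsilon})$.

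### 1.2 Previous results

The main theorem of Ando, Isozaki and Morioka [AIM, Theorem 7.15] is a lattice version of the theory of Agmon and Hörmander [AH], [H, Ch. 14]. It says that the $B^*$ solutions of $(H-\lambda)u=0$ are parametrized by incoming amplitudes on the Fermi surface, and that the scattering matrix maps incoming to outgoing amplitudes. Its hypotheses are:

- outside a finite set $\mathcal T_0$ of energies, the bands do not meet (A-2) and have no critical points (A-3);
- the perturbation has finite support;
- $\lambda\notin\mathcal T_0\cup\sigma_p(H)$.

For general symbols, the Mourre theory of Gérard and Nier [GN] gives limiting absorption away from a discrete set of thresholds. With this method Parra and Richard [PR] determined the spectral type on arbitrary periodic graphs and proved asymptotic completeness for short-range perturbations. Tadano [T] constructed complete modified wave operators for long-range potentials.

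At thresholds there are results for particular classes of symbols. For the discrete Maxwell operator, Poisson [P] proved $B\to B^*$ bounds off the thresholds, and bounds in other norms at the nonzero thresholds. Ballesteros, Franco Córdova and Schulz-Baldes [BFS] proved limiting absorption for generic matrix symbols, including Weyl points. In the continuum, Blåsten and Sylvester [BS] refined the estimates of [AH] for simple characteristics and for the Dirac system.

To my knowledge, the description of all $B^*$ solutions has not been extended to general periodic graphs, even away from thresholds. Nor do I know of an earlier necessary and sufficient condition for the $B\to B^*$ bound for general matrix symbols.

### 1.3 The resolvent

For $z\in\mathbb C$ define
$$m_z(x)=\operatorname{dist}\big(z,\sigma(h(x))\big),\qquad \kappa(z)=\sup_{x\in\mathbb R^d,\ 0<r\le1}\ \frac{r}{\max_{|y-x|\le r}m_z(y)}\in(0,\infty].$$
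Call $\lambda\in\mathbb R$ **tame** if $\kappa(\lambda)<\infty$. This says that the set $\{m_\lambda\le\varepsilon\}$ has inradius $O(\varepsilon)$ as $\varepsilon\to0$.

Let $\tau$ be the set of $\lambda$ for which there is an $x$ such that $\ker(h(x)-\lambda)\ne0$ and none of the forms $\theta\cdot\nabla h(x)$, $\theta\in\mathbb R^d$, is positive definite on this kernel.

**Theorem 1.**

(a) There is $C=C(h)$ such that, for all $z\notin\sigma(H_0)$,
$$C^{-1}\kappa(z)\le\|R_0(z)\|_{B\to B^*}\le C\kappa(z).$$

(b) For $\lambda\in\mathbb R$ the following are equivalent:

1. $\lambda$ is tame.
2. $\sup_{\varepsilon>0}\|R_0(\lambda+i\varepsilon)\|_{B\to B^*}<\infty$.
3. For every $f\in B$ the weak-$*$ limits $R_\pm f=\lim_{\varepsilon\downarrow0}R_0(\lambda\pm i\varepsilon)f$ exist in $B^*$.
4. For every $f\in B$ the equation $(H_0-\lambda)u=f$ has a solution in $B^*$.

(c) Let $I$ be an open interval. The bound in (b2) is locally uniform in $\lambda\in I$ if and only if, for every compact $J\subset I$ and every $j$, the group speed $|\nabla\lambda_j|$ is essentially bounded away from zero on $\lambda_j^{-1}(J)$.

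(d) The set $\tau$ is finite, and every $\lambda\notin\tau$ is tame.

### 1.4 The Helmholtz equation

Let $\lambda$ be tame. Then $M=\{x:\det(h(x)-\lambda)=0\}$ is a proper analytic subset of $\mathbb T^d$. Stratify it so that $\dim\ker(h-\lambda)$ is constant on each stratum. Let $M^\circ$ be the union of the strata of dimension $d-1$. The remainder $\Sigma=M\setminus M^\circ$ is compact, of dimension at most $d-2$.

For $x\in M^\circ$ let $\nu(x)$ be a unit normal and $\Pi(x)$ the orthogonal projection onto $\ker(h(x)-\lambda)$. On this kernel define
$$a=\Pi\,(\nu\cdot\nabla h)\,\Pi,\qquad \omega=\nu\operatorname{sgn}a .$$
We show in §5 that $|a|\ge1/\kappa(\lambda)$. Neither $|a|$ nor $\omega$ depends on the sign of $\nu$. For a simple band, $|a|=|\nabla\lambda_j|$ and $\omega=\nabla\lambda_j/|\nabla\lambda_j|$.

Let $\mathfrak h$ be the Hilbert space of functions $\varphi=\Pi\varphi$ on $M^\circ$ with
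$$\|\varphi\|^2=\int_{M^\circ}\langle|a|^{-1}\varphi,\varphi\rangle\,dS<\infty .$$
Put $Tf=\Pi\hat f|_{M^\circ}$. Fix a real $q\in C^\infty(\mathbb R)$ with $q(t)+q(-t)=1$ and $q(t)=1$ for $t\ge1/2$. With $\hat n=n/|n|$ and $\hat0=0$, define
$$E_\pm\varphi(n)=(2\pi)^{-d/2}\int_{M^\circ}e^{in\cdot x}\,q(\pm\hat n\cdot\omega)\,|a|^{-1}\varphi\,dS .$$
Thus $E_+\varphi$ is a superposition of outgoing Bloch waves, and $E_-\varphi$ of incoming ones. We show in §5 that $T:B\to\mathfrak h$ and $E_\pm:\mathfrak h\to B^*$ are bounded. Note that $E_++E_-=T^*$.

**Theorem 2.** Let $\lambda$ be tame and $V$ short range. Put
$$\mathcal E=\{u\in B^*:(H-\lambda)u=0\},\qquad\mathcal N=\mathcal E\cap B_0^*.$$

(a) Every $u\in\mathcal E$ has unique amplitudes $\varphi_\pm\in\mathfrak h$ such that
$$u\simeq E_-\varphi_-+E_+\varphi_+ .$$

(b) The space $\mathcal N$ is finite-dimensional. Each of the maps $u\mapsto\varphi_\pm$ induces an isomorphism $\mathcal E/\mathcal N\to\mathfrak h$. The map $S(\lambda):\varphi_-\mapsto\varphi_+$ is unitary, and $S(\lambda)-1$ is compact.

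(c) If $\mathcal N=0$, then $R(\lambda+i0):B\to B^*$ exists as a weak-$*$ limit, and
$$\mathcal E=\big(1-R(\lambda+i0)V\big)T^*\mathfrak h,\qquad S(\lambda)=1-2\pi i\,T\big(V-VR(\lambda+i0)V\big)T^*.$$

(d) If $\lambda\notin\tau$ and $V$ satisfies (SR), the elements of $\mathcal N$ decay faster than any power of $|n|$. In particular $\mathcal N=\ker_{\ell^2}(H-\lambda)$.

Tameness cannot be weakened.

**Theorem 3.** Suppose that $\lambda$ is not tame and that $0\ne u_0\in B^*$ solves $(H_0-\lambda)u_0=0$. Then there is a short-range $V$ of rank one such that every $B^*$ solution $u$ of $(H-\lambda)u=0$ satisfies $(H_0-\lambda)u=0$ and $u\neq u_0$.

Consequently no solution has the form $u_0+(\text{outgoing wave})$, for any radiation condition under which the only outgoing free solution is $0$.

Theorems 1(a)–(c), 2(a)–(c) and 3 are the new results. The two parts (d) are variants of facts familiar from Mourre theory, and we prove them directly. Long-range perturbations are not treated. Theorem 3 concerns the full short-range class, and does not exclude results for smaller classes at non-tame energies.

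### 1.5 Comparison with [AIM]

Adding or deleting finitely many vertices and edges fits our setting. First conjugate by the square root of the degree. Then replace $h$ by $h\oplus(\lambda+1)$, which does not affect tameness, $\mathfrak h$, or whether $\lambda\in\tau$. Use finitely many of the new sites as the added vertices. Decouple the deleted vertices and give them on-site energy $\lambda+1$. Now $V$ is a finite matrix, and all solutions vanish at the unused sites.

Under (A-2) and (A-3) we have $\tau\subset\mathcal T_0$. By (12) below, the operators $A_\pm(\lambda)$ of [AIM] correspond to $\pm E_\pm$ modulo $B_0^*$, after the change of Fourier convention $x\mapsto-x$. Hence Theorem 2 contains [AIM, Theorem 7.15].

For the examples, put $c=1+e^{ix_1}+e^{ix_2}$. On $\{c\ne0\}$ the critical values of $|c|$ are $1$ and $3$. Near the two zeros of $c$, the gradient of $|c|$ is bounded away from zero.

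1. **Stacked honeycomb.** The product of the hexagonal lattice with $\mathbb Z$ has the bands $-(2\cos x_3\pm|c|)/5$. They meet at every energy in $[-2/5,2/5]$, so (A-2) fails and [AIM] does not apply. By Theorem 1, our results apply at all energies except $\pm1/5,\pm3/5,\pm1$.

2. **Dirac energies.** The energies $0$ for the hexagonal lattice, $-1/4$ for the Kagome lattice, and $\pm1/4$ for the two-layer graphite of [AIM] are excluded there. The nonconstant bands are $\pm|c|/3$, $(-1\pm|c|)/4$ and $(\pm1\pm|c|)/4$ respectively, so all these energies are tame. In the last case the Dirac points coexist with the Fermi curve $|c|=2$, so $\mathfrak h\ne0$.

3. **A bound that is not locally uniform.** For
$$h=\begin{pmatrix}\sin x_1&1-\cos x_2\\1-\cos x_2&-\sin x_1\end{pmatrix}$$
we have $m_0\ge|\sin x_1|$, so $0$ is tame. The group speed tends to zero along $x_1=0$, $x_2\to0$. Thus the resolvent bound holds at $0$ but is not uniform in any neighbourhood of $0$.

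## 2. Preliminaries

Unmarked norms of sequences are $\ell^2$ norms. The kernel of $H_0$ decays exponentially, so $H_0$ is bounded on $B$ and on $B^*$. For $\theta\in\mathbb Z^d\setminus\{0\}$ let $p_l$ be the indicator function of $\{\theta\cdot n=l\}$. Cauchy–Schwarz on the dyadic shells gives
$$\|f\|_B\le C\|f\|^{1/2}\|(1+|n|)f\|^{1/2}, \tag{1}$$
$$\sum_l\|p_lf\|\le C_\theta\|f\|_B,\qquad \|u\|_{B^*}\le C_\theta\sup_l\|p_lu\|. \tag{2}$$
Let $x'$ denote the variables other than $x_k$. Then (2) implies
$$\int_{\mathbb T^{d-1}}\sup_{x_k}|\hat f|^2\,dx'\le C\|f\|_B^2. \tag{3}$$

"Definable" means definable in the o-minimal structure $\mathbb R_{\rm an}$, that is, globally subanalytic. A periodic object is called definable if its restriction to a period cube is. Anything defined from $h$, or from its holomorphic extension to a small closed strip, by algebraic operations, inequalities and real quantifiers is definable. We use the following standard facts; see [D], [DM], and [YC] for (D4).

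- **(D1)** Finitely many definable families of functions are $C^2$ off a definable family of closed nowhere dense sets. Finitely many definable conditions can also be made locally constant off these sets. Definable sets are measurable, and those with empty interior are null.
- **(D2)** The members of a definable family have a bounded number of connected components. In a definable family of plane sets, each member with empty interior is covered by boundedly many vertical lines and graphs of $C^1$ functions on intervals, with monotone derivatives.
- **(D3)** A definable family of nonempty sets has a definable selection.
- **(D4)** The $\varepsilon$-neighbourhood of a bounded definable subset of $\mathbb R^d$ of dimension at most $d-2$ has volume $O(\varepsilon^2)$.

## 3. Proof of Theorem 1(a)

All constants in this section are independent of $z$. We first bound $(h-z)^{-1}$ by $C\kappa(z)$ divided by the distance to a hypersurface of bounded complexity. This bound just fails to be integrable. We recover the missing cancellation by complex analysis on lines, and then average over the lines.

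### 3.1 Geometry

By (D3), choose a unit eigenvector $e_z(x)$ of $h(x)$, definably in $(x,z)$, with $|(h-z)e_z|=m_z$. Let $\mathcal L_z$ be the list consisting of $m_z$ and the real and imaginary parts of the components of $e_z$ and $(h-z)e_z$.

By (D1) there is a definable family of closed, periodic, nowhere dense sets $Z_z$ with the following property. Off $Z_z$, each $\phi\in\mathcal L_z$ is $C^2$, and each $\partial_k\phi$ and $\partial_k^2\phi$ has locally constant sign in $\{-,0,+\}$. We include the hyperplanes $x_k\in2\pi\mathbb Z$ in $Z_z$. Put $\varrho(x)=\operatorname{dist}(x,Z_z)$, so that $\varrho\le\pi$.

**Lemma 4.**

(a) There is a definable family of closed, periodic, nowhere dense sets $Y_z$ such that $\min_k\varrho_k\le\sqrt d\,\varrho$. Here $\varrho_k(x)$ is the distance from $x$ to $Y_z$ along the line through $x$ parallel to the $k$-th axis.

(b) $\int_{\mathbb T^d\cap\{\varrho\le\varepsilon\}}|\hat f|^2\le C\varepsilon\|f\|_B^2$ for all $\varepsilon>0$.

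(c) Every ball $U$ of radius $r\le1$ contains a cube of side $cr$, disjoint from $Z_z$, on which $|\nabla\phi|\le Cr^{-1}\sup_U|\phi|$ for all $\phi\in\mathcal L_z$.

(d) $m_z\ge c\,\varrho/\kappa(z)$.

*Proof.* (a) Choose $Y_z\supset Z_z$ so that, off $Y_z$, the function $\varrho$ is $C^1$ and the conditions $\pm\partial_k\varrho\ge d^{-1/2}$ are locally constant. At $x\notin Y_z$ we have $|\nabla\varrho|=1$, so one of these conditions holds. Move from $x$ parallel to the corresponding axis, in the direction in which $\varrho$ decreases. It decreases at rate at least $d^{-1/2}$ until we meet $Y_z$. We therefore meet $Y_z$ within distance $\sqrt d\,\varrho(x)$.

(b) By (D1) and (D2), almost every line parallel to the $k$-th axis meets $Y_z$ in at most $C$ points per period. It therefore meets $\{\varrho_k\le\sqrt d\,\varepsilon\}$ in measure at most $C\varepsilon$ per period. Now use (a) and (3).

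(c) The same argument shows that $U\cap\{\varrho\le\varepsilon\}$ has volume at most $C\varepsilon r^{d-1}$. So the concentric ball of radius $r/2$ contains a point where $\varrho>c'r$. Hence $U$ contains a cube of side $2cr$ disjoint from $Z_z$. On this cube each $\phi$ is convex or concave in each variable. This gives the gradient bound on the concentric cube of side $cr$.

(d) Let $x\notin Z_z$ and $\rho=\varrho(x)/(2\sqrt d)$. On the cube with centre $x$ and side $2\rho$, the function $m_z$ is monotone in each variable. So $m_z\le m_z(x)$ on one of the $2^d$ subcubes with vertex $x$. That subcube contains a ball of radius $\rho/2\le1$. Hence $\rho/2\le\kappa(z)m_z(x)$. ∎

Fix $x_0\in[0,2\pi]^d$ and $0<r\le1$. For $(y,\theta)\in\Omega:=[-5r,5r]^d\times[1,2]^d$ put
$$W(y,\theta)=\sup_I\frac{|I|}{\max_{s\in I}\varrho(x_0+y+s\theta)},$$
where $I$ runs over the nondegenerate compact subintervals of $[-8r,8r]$.

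**Lemma 5.** $\int_\Omega W\,dy\,d\theta\le Cr^d$.

*Proof.* We begin with a planar estimate. Let $g$ be $C^1$ on an interval $J$, with $g'$ monotone, and let $K>0$. We claim that
$$\big|\{(\alpha,\beta):\ |\alpha+\beta s-g(s)|\le|I|/K\text{ on some interval }I\subset J,\ |I|>0\}\big|\le144\,|J|K^{-2}. \tag{4}$$
Let $(\alpha,\beta)$ belong to this set and put $\gamma(s)=g(s)-\beta s$. The oscillation of $\gamma$ on $I$ is at most $2|I|/K$. Since $\gamma'$ is monotone, $|\gamma'|\le6/K$ on the middle third of $I$. That third therefore lies in the interval
$$J_\beta=\{s\in J:|g'(s)-\beta|\le6/K\},$$
and $|I|\le3|J_\beta|$. It follows that $\alpha$ is within $3|J_\beta|/K$ of the interval $\gamma(J_\beta)$, whose length is at most $6|J_\beta|/K$. So for fixed $\beta$ the admissible $\alpha$ have measure at most $12|J_\beta|/K$. Since $\int|J_\beta|\,d\beta=12|J|/K$, we obtain (4).

Now let $K\ge1$ and $W(y,\theta)>K$. By Lemma 4(a) there are $k$ and $I$ such that
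$$\varrho_k(x_0+y+s\theta)\le\sqrt d\,|I|/K$$
on a subset of $I$ of measure at least $|I|/d$. Let $\Omega^{(k)}$ be the definable set of $(y,\theta)\in\Omega$ with this property.

Freeze $y_j,\theta_j$ for $j\ne k$. Consider the set of $(s,t)$, with $|s|\le8r$ and $|t|\le C$, such that replacing the $k$-th coordinate of $x_0+y+s\theta$ by $t$ gives a point of $Y_z$. By Fubini, this plane set is null for almost every choice of the frozen variables. By (D2) it is then covered by finitely many vertical lines and at most $C$ graphs $t=g_i(s)$, $s\in J_i\subset[-8r,8r]$, with $g_i'$ monotone.

By convexity or concavity, each set
$$\{s\in J_i:\ |x_{0,k}+y_k+s\theta_k-g_i(s)|\le\sqrt d\,|I|/K\}$$
consists of at most two intervals. If $(y,\theta)\in\Omega^{(k)}$, one of these intervals has length at least $|I|/C$. Thus $(x_{0,k}+y_k,\theta_k)$ lies in one of the sets (4), with $K$ replaced by $K/C$. These sets have total measure at most $CrK^{-2}$.

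Integrating over the frozen variables gives $|\Omega^{(k)}|\le Cr^dK^{-2}$. So $|\{W>K\}|\le Cr^dK^{-2}$ for $K\ge1$, and the lemma follows. ∎

### 3.2 Cancellation on a line

**Lemma 6.** Let $G$ be meromorphic in $|\zeta|<4$, without real poles. Suppose that $G$ is constant, or takes each value in $\mathbb C\cup\{\infty\}$ at no more than $p$ points. Suppose also that $|I|\min_I|G|\le A$ for all compact intervals $I\subset(-4,4)$. Then
$$\Big|\int G\phi\,ds\Big|\le C_pA\|\phi\|_{C^1}$$
for all $\phi\in C^1(\mathbb R)$ supported in $[-1,1]$.

*Proof.* The constant case is clear. Otherwise let $P$ be the set of zeros and poles of $G$, so that $\#P\le2p$. Let $|\zeta|\le3$, $\zeta\notin P$, and $\rho=\min(1,\operatorname{dist}(\zeta,P))$. A branch of $\log G$ is holomorphic on the disc of radius $\rho$ about $\zeta$. By Bloch's theorem its image contains a disc of radius $c\rho|G'(\zeta)/G(\zeta)|$. This radius is at most $\pi p$, because otherwise $G$ would take some value at $p+1$ points. Hence
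$$|G'(\zeta)/G(\zeta)|\le C/\min(1,\operatorname{dist}(\zeta,P)). \tag{5}$$

Let $X=\{0\}\cup(\operatorname{Re}P\cap[-2,2])$ and $\delta(s)=\operatorname{dist}(s,X)$. For $|s|\le1$ we have $\delta(s)\le\min(1,\operatorname{dist}(s,P))$. By (5), $|G|$ is comparable to $|G(s)|$ on the interval of length $\delta(s)$ centred at $s$. So $|G(s)|\le CA/\delta(s)$, and for every $l>0$,
$$\int_{[-1,1]\cap\{l/10\le\delta\le10l\}}|G|\le CA. \tag{6}$$

Let $\Lambda$ consist of $1$ and all nonzero distances $|\xi-\zeta|$ with $\xi\in X$ and $\zeta\in X\cup P$. Remove the intervals $[l/10,10l]$, $l\in\Lambda$, from $(0,1]$. What remains is a union of at most $C$ intervals $(r_1,r_2)$ with $0\le r_1<r_2\le1/10$. By (6), it suffices to bound the integral of $G\phi$ over $\{r_1<\delta<r_2\}$ for each of them.

Every distance $|\xi-\zeta|$ as above is either at most $r_1/10$ or at least $10r_2$. So $X$ splits into clusters of diameter at most $r_1/10$, at mutual distances at least $10r_2$. Choose one point $\xi$ in each cluster. The sets
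$$U_\xi=\{s\in\mathbb R:2r_1<|s-\xi|<r_2\}$$
are disjoint subsets of $\{r_1<\delta<r_2\}$. The rest of that set lies in $\{r_1<\delta\le2r_1\}\cup\{0.9\,r_2\le\delta<r_2\}$, where (6) applies.

Let $\rho>0$ and $2r_1\le\rho\le r_2$. The annulus $\rho/2\le|\zeta-\xi|\le\rho$ has distance at least $\rho/4$ from $P$. By (5), $|G|$ is comparable on it to its minimum on $[\xi+\rho/2,\xi+\rho]$. Hence $|G|\le CA/\rho$ on the circle $|\zeta-\xi|=\rho$. This gives
$$\int_{U_\xi}|G|\,|\phi-\phi(\xi)|\le CA\|\phi'\|_\infty .$$
Finally, if $U_\xi\ne\emptyset$, Cauchy's theorem expresses $\int_{U_\xi}G$ through the integrals over two semicircles of radii $2r_1$ and $r_2$. Each of these is at most $CA$ in modulus. If $r_1=0$, let the inner radius tend to zero. ∎

### 3.3 The upper bound

Let $z\notin\sigma(H_0)$, $F=(h-z)^{-1}$ and $\kappa=\kappa(z)$. By Lemma 4(d),
$$\|F\|\le C\kappa/\varrho. \tag{7}$$
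Fix $r_0\le1$ so that $h$ is holomorphic near $\{\max_k|\operatorname{Im}x_k|\le16r_0\}$.

**Step 1: local averages.** Let $r\le r_0$. Let $\phi$ be supported in $x_0+[-r,r]^d$, with $|\phi|+r|\nabla\phi|\le1$. We claim that
$$\Big\|\int F\phi\,dx\Big\|\le C\kappa r^{d-1}. \tag{8}$$
By periodicity we may take $x_0\in[0,2\pi]^d$. For $(y,\theta)\in\Omega$ let $G(\zeta)$ be an entry of $F(x_0+y+2r\zeta\theta)$. By Cramer's rule $G=G_1/G_2$, where $G_1,G_2$ are holomorphic near $|\zeta|\le4$ and definable in all parameters, and $G_2$ has no real zeros. If $G$ is not constant, the functions $G_2$ and $G_1-wG_2$, $w\in\mathbb C$, have finitely many zeros in this disc. By (D2) the number of zeros is bounded by some $p=p(h)$.

By (7), Lemma 6 applies with $A=C\kappa W(y,\theta)/r$. It gives
$$\Big\|\int(F\phi)(x_0+y+s\theta)\,ds\Big\|\le C\kappa W(y,\theta)\qquad\text{if }|y_1|\le r,$$
because the integrand then vanishes for $|s|>2r$. If $|y_1|\le r$ and $|y_k|>5r$ for some $k$, the integrand vanishes identically. For each $\theta\in[1,2]^d$, a change of variables gives
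$$\int F\phi\,dx=\frac{\theta_1}{2r}\int_{|y_1|\le r}\int(F\phi)(x_0+y+s\theta)\,ds\,dy .$$
Averaging over $\theta$ and using Lemma 5 proves (8).

**Step 2: equal radii.** Let $1_R$ be the indicator function of $\{|n|\le R\}$, where $R\ge1$. Choose a Schwartz function $\psi$ with $\int\psi(x)e^{i\xi\cdot x}dx=1$ for $|\xi|\le2$. Then $F$ and $F_R=F*R^d\psi(R\,\cdot)$ have the same Fourier coefficients for $|n|\le2R$. Decompose $\psi(R\,\cdot)$ by a partition of unity at scale $r_0/R$ and apply (8) to each piece. This gives $\sup\|F_R\|\le C\kappa R$. Hence
$$\|1_RR_0(z)1_R\|=\|1_RF_R(D)1_R\|\le C\kappa R. \tag{9}$$

**Step 3: unequal radii.** Let $f=1_Rf$. Choose a smooth periodic $\chi$ with $0\le\chi\le1$, equal to $1$ on $\{\varrho\le1/R\}$, supported in $\{\varrho\le3/R\}$, and with $|\partial^\alpha\chi|\le C_\alpha R^{|\alpha|}$. By (7) and Lemma 4(b),
$$\|(1-\chi)F\hat f\|_{L^2}^2\le C\kappa^2\sum_{j\ge0}(2^{-j}R)^2\,\frac{2^j}{R}\,\|f\|_B^2\le C\kappa^2R\|f\|_B^2 .$$
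Put $g=\chi(D)f$. Since $\|n^\alpha f\|_B\le R^{|\alpha|}\|f\|_B$, Leibniz' rule and Lemma 4(b) give
$$\|(1+|n|/R)^2g\|\le CR^{-1/2}\|f\|_B .$$
So $g=\sum_{j\ge0}g_j$, with $g_j$ supported in $|n|\le2^jR$ and $\|g_j\|\le C4^{-j}R^{-1/2}\|f\|_B$. Apply (9) with radius $2^jR$ to $g_j$ and sum over $j$. Together with the estimate for $1-\chi$, this yields
$$\|1_RR_0(z)f\|\le C\kappa R^{1/2}\|f\|_B .$$
Thus $\|1_RR_0(z)1_{R'}\|\le C\kappa\sqrt{RR'}$ for $1\le R'\le R$. Taking adjoints gives the same bound for $R'>R$, since $\kappa(\bar z)=\kappa(z)$. Summing over the dyadic pieces of a general $f\in B$ proves the upper bound.

### 3.4 The lower bound

The lower bound is a special case of the next lemma.

**Lemma 7.** Let $z\in\mathbb C$. If $\|v\|_{B^*}\le A\|(H_0-z)v\|_B$ for all $v\in B$, then $\kappa(z)\le CA$.

*Proof.* Suppose that $m_z\le\mu$ on a ball of radius $r\le1$. Let $\chi$ be a standard bump function on the cube given by Lemma 4(c), and put $\hat v=\chi e_z$. Then $\|v\|^2\ge cr^d$. By (1) and Lemma 4(c),
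$$\|v\|_B\le Cr^{(d-1)/2},\qquad\|(H_0-z)v\|_B\le C\mu r^{(d-1)/2}.$$
Hence $cr^d\le\|v\|_B\|v\|_{B^*}\le CA\mu r^{d-1}$, so $r\le CA\mu$. ∎

## 4. Proof of Theorem 1(b)–(d) and Theorem 3

**Part (b).** Since $m_{\lambda+i\varepsilon}^2=m_\lambda^2+\varepsilon^2$, we have $\sup_{\varepsilon>0}\kappa(\lambda+i\varepsilon)=\kappa(\lambda)$. So (b1) and (b2) are equivalent by (a). Proposition 8 below shows that (b1) implies (b3), and (b3) clearly implies (b4).

Assume (b4). Given $f\in B$, choose $u\in B^*$ with $(H_0-\lambda)u=f$. Then $|\langle v,f\rangle|\le\|(H_0-\lambda)v\|_B\|u\|_{B^*}$ for all $v\in B$. By the uniform boundedness principle, the set $\{v\in B:\|(H_0-\lambda)v\|_B\le1\}$ is bounded in $B^*$. Lemma 7 gives (b1).

**Part (c).** By (a), the resolvent bound is locally uniform exactly when $\kappa$ is locally bounded on $I$. If $\lambda_j$ is differentiable at $x$, then small balls centred at $x$ show that $\kappa(\lambda_j(x))\ge1/|\nabla\lambda_j(x)|$. This proves necessity.

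Conversely, let $J\subset I$ be compact, and let $J'\subset I$ be a closed $\delta$-neighbourhood of $J$. Suppose that $\lambda\in J$ and that $m_\lambda\le\mu$ on a ball of radius $r\le1$. If $\mu\ge\delta$, then $r\le\mu/\delta$. If $\mu<\delta$, Lemma 4(c) gives a cube in the ball on which $|\nabla m_\lambda|\le C\mu/r$. Almost everywhere on this cube, $\nabla m_\lambda=\pm\nabla\lambda_j$ for some $j$ with $\lambda_j(x)\in J'$. The lower bound on the speed gives $r\le C_{J'}\mu$.

**Part (d).** Let $\lambda\in\tau$ and let $x$ be as in the definition of $\tau$. The compressions of the matrices $\theta\cdot\nabla h(x)$ to $\ker(h(x)-\lambda)$ form a linear space disjoint from the open cone of positive definite matrices. By separation there is a matrix $\Gamma\ge0$ with
$$\operatorname{tr}\Gamma=1,\qquad(h(x)-\lambda)\Gamma=0,\qquad\operatorname{tr}\big(\Gamma\,\partial_kh(x)\big)=0\quad(1\le k\le d).$$
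Suppose that the definable set $\tau$ is infinite. Then it contains an interval. By (D3) and (D1) we can choose $x(\lambda)$ and $\Gamma(\lambda)$ of class $C^1$ on a subinterval. Differentiate the middle equation and multiply on the left by $\Gamma$. This gives $\Gamma(\dot x\cdot\nabla h-1)\Gamma=0$. So the compression of $\dot x\cdot\nabla h-1$ to the range of $\Gamma$ vanishes, and
$$0=\operatorname{tr}\big(\Gamma(\dot x\cdot\nabla h-1)\big)=-1 .$$
This contradiction shows that $\tau$ is finite.

Let $J\subset\mathbb R\setminus\tau$ be compact. The pairs $(x,e)$ with $|e|=1$ and $h(x)e=\mu e$ for some $\mu\in J$ form a compact set. On it the vector $\langle\nabla h(x)e,e\rangle$ does not vanish, so its length is bounded below. By (D3) and (D1), near almost every $x$ the band $\lambda_j$ has a $C^1$ unit eigenvector $e$, and there $\nabla\lambda_j=\langle\nabla h\,e,e\rangle$. Now apply (c). ∎

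**Proof of Theorem 3.** By Theorem 1(b), $B\cap(H_0-\lambda)B^*$ is a proper subspace of $B$. So is $\{f\in B:\langle u_0,f\rangle=0\}$. Choose $f\in B$ outside both, and put $V=\langle\cdot,f\rangle f$. If $u\in B^*$ and $(H-\lambda)u=0$, then $(H_0-\lambda)u=-\langle u,f\rangle f$. The choice of $f$ forces $\langle u,f\rangle=0$. So $u$ is a free solution and $u\ne u_0$. ∎

## 5. The free equation at a tame energy

Fix a tame $\lambda$. From Theorem 1, this section uses only part (a).

**Local structure.** Near $x_0\in M^\circ$ let $t$ be the signed distance to $M$, with $\nabla t=\nu$. Extend $\Pi$ as the smooth spectral projection of $h(x)$ for the eigenvalues near $\lambda$. The matrix $(h-\lambda)\Pi$ vanishes on $M$, because the dimension of the kernel is constant there. Hence
$$(h-\lambda)\Pi=t\,a, \tag{10}$$
with $a$ smooth and Hermitian on the range of $\Pi$. Differentiating (10) shows that on $M$ this is the matrix $a$ of §1.4.

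If $\alpha$ is an eigenvalue of $a(x_0)$, then $m_\lambda(x)\le(|\alpha|+o(1))|x-x_0|$. Hence $|a|\ge1/\kappa(\lambda)$ on $M^\circ$. Since $a$ is also bounded, the norm of $\mathfrak h$ is equivalent to the $L^2(dS)$ norm.

**Boundedness of $T$ and $E_\pm$.** Almost every line parallel to an axis meets $M$ in at most $C$ points per period. The area formula and (3) give, for smooth $\hat f$,
$$\int_{M^\circ}|\hat f|^2dS\le\sum_k\int_{M^\circ}|\hat f|^2|\nu_k|\,dS\le C\|f\|_B^2 .$$
So $M^\circ$ has finite area, and $T$ extends to a bounded map $B\to\mathfrak h$.

For $\alpha,\beta$ in the closed unit ball of $\mathbb R^d$, a cutoff and a Fourier expansion in $\beta$ give
$$q(\alpha\cdot\beta)=\sum_{j\in\mathbb Z^d}c_j(\alpha)e^{ij\cdot\beta},\qquad\sum_j\sup|c_j|<\infty .$$
Thus $E_\pm\varphi=\sum_jc_j(\pm\hat n)\,T^*(e^{ij\cdot\omega}\varphi)$. Each $e^{ij\cdot\omega}$ is unitary on $\mathfrak h$, so $E_\pm:\mathfrak h\to B^*$ is bounded.

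**The singular set is negligible.** Let $\mathcal D=\{f:\hat f\in C_c^\infty(\mathbb T^d\setminus\Sigma)\}$. We claim that $\mathcal D$ is dense in $B$. Choose smooth cutoffs $\chi_\varepsilon$ with values in $[0,1]$, equal to $1$ near $\Sigma$, supported within distance $\varepsilon$ of $\Sigma$, and with gradient $O(1/\varepsilon)$. Let $f$ be finitely supported. By (D4), $\chi_\varepsilon\hat f$ has $L^2$ norm $O(\varepsilon)$ and $H^1$ norm $O(1)$. By (1), $\|\chi_\varepsilon(D)f\|_B=O(\varepsilon^{1/2})$, which proves the claim.

The space $T\mathcal D$ contains all smooth compactly supported sections over $M^\circ$, so it is dense in $\mathfrak h$.

**Proposition 8.** The weak-$*$ limits $R_\pm:B\to B^*$ exist and are bounded. They satisfy $(H_0-\lambda)R_\pm=1$, $\langle R_+f,g\rangle=\langle f,R_-g\rangle$, and
$$R_+-R_-=2\pi i\,T^*T,\qquad R_\pm f\simeq\pm2\pi i\,E_\pm Tf. \tag{11}$$

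*Proof.* By Theorem 1(a), the operators $R_0(\lambda\pm i\varepsilon):B\to B^*$ are uniformly bounded. It therefore suffices to prove pointwise convergence and (11) for $f\in\mathcal D$; the other two identities follow in the limit. If $\hat f$ vanishes near $M$, the claims are clear. By a partition of unity we may assume that $\hat f$ is supported in a small neighbourhood of some $x_0\in M^\circ$.

Use normal coordinates $(t,y)$ and a smooth orthonormal frame of the range of $\Pi$, and put $a_0=a(0,y)$. The difference $(ta\mp i\varepsilon)^{-1}-(ta_0\mp i\varepsilon)^{-1}$ is uniformly bounded. For $t\neq0$ it converges to the smooth function $(a^{-1}-a_0^{-1})/t$. Let $\Pi_>$ and $\Pi_<$ be the positive and negative spectral projections of $a_0$; they are smooth because $a_0$ is invertible. By (10) and the spectral theorem for $a_0$, we get in the sense of distributions
$$(h-\lambda\mp i\varepsilon)^{-1}\hat f\ \longrightarrow\ \frac{a_0^{-1}\Pi_>\hat f}{t\mp i0}+\frac{a_0^{-1}\Pi_<\hat f}{t\pm i0}+f_1 .$$
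Here $f_1$ is smooth and independent of the sign. This proves convergence. It also proves the first identity in (11), since $(t-i0)^{-1}-(t+i0)^{-1}=2\pi i\,\delta(t)$.

For the second identity we show that, for smooth $b$ with small support near $x_0$,
$$v_\pm(n):=\int\frac{e^{in\cdot x}\,b}{t\mp i0}\,dx=\pm2\pi i\int_Me^{in\cdot x}q(\pm\hat n\cdot\nu)\,b\,dS+O(|n|^{-\infty}). \tag{12}$$
Assume that $|\nu-\nu(x_0)|<1/8$ on the support of $b$, and let $C_\pm=\{n:|\hat n\mp\nu(x_0)|<1/4\}$. The wave front set of $(t\mp i0)^{-1}$ is one half of the conormal bundle of $M$ [H, §§8.1–8.2]. With our signs, this says that $v_\pm$ decays rapidly outside $C_\pm$.

On $C_\pm$ we have $q(\pm\hat n\cdot\nu)=1$, and (12) follows from $v_+-v_-=2\pi i\int_Me^{in\cdot x}b\,dS$. On $C_\mp$ we have $q(\pm\hat n\cdot\nu)=0$, and (12) holds again. Outside both cones the phase $\hat n\cdot x$ is uniformly nonstationary on $M\cap\operatorname{supp}b$, so both sides decay rapidly. This proves (12).

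Now apply (12) to the two singular terms above, and use
$$q(\pm\hat n\cdot\nu)\,a^{-1}\Pi_>-q(\mp\hat n\cdot\nu)\,a^{-1}\Pi_<=q(\pm\hat n\cdot\omega)\,|a|^{-1}.\qquad∎$$

Write $[u]$ for the distance from $u$ to $B_0^*$ in $B^*$. The next proof uses a boundary pairing, as in [M].

**Proposition 9.**

(a) If $u\simeq E_-\varphi_-+E_+\varphi_+$, then $\|\varphi_-\|+\|\varphi_+\|\le C[u]$. In particular the amplitudes are unique, and $T^*$ is injective.

(b) $\{u\in B^*:(H_0-\lambda)u=0\}=T^*\mathfrak h$.

*Proof.* Let $\chi\in C_c^\infty(\mathbb R^d)$ be real and equal to $1$ near $0$. Put $K_R=[H_0,\chi(n/R)]$ for $R\ge1$. The commutator of $\chi(n/R)$ with translation by $j$ has a coefficient of size $O(|j|/R)$, supported in $|n|\le CR+|j|$. Its norm from $B^*$ to $B$ is therefore $O(|j|^2)$. The kernel of $H_0$ decays exponentially, so $K_R:B^*\to B$ is uniformly bounded.

For finitely supported $u$ we have $K_Ru\to0$ in $B$. The same then holds for all $u\in B_0^*$. Since $K_R$ is skew-symmetric,
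$$\limsup_{R\to\infty}|\langle u,K_Rv\rangle|\le C[u][v]\qquad(u,v\in B^*). \tag{13}$$
If $(H_0-\lambda)u=f\in B$ and $(H_0-\lambda)v=g\in B$, expanding the commutator gives
$$\lim_{R\to\infty}\langle u,K_Rv\rangle=\langle f,v\rangle-\langle u,g\rangle. \tag{14}$$

(a) We claim that, for $g\in B$,
$$\lim_{R\to\infty}\langle u,K_RR_\pm g\rangle=-\langle\varphi_\pm,Tg\rangle. \tag{15}$$
First let $u=R_+f_++R_-f_-$, with the amplitudes $\varphi_\pm=\pm2\pi iTf_\pm$ given by (11). Then (15) follows from (14) and Proposition 8. The general case follows from (13), the boundedness of $E_\pm$, and the density of $TB$ in $\mathfrak h$.

By (11), $[R_\pm g]\le C\|Tg\|$. So (13) and (15) give $|\langle\varphi_\pm,Tg\rangle|\le C[u]\|Tg\|$, which proves (a).

(b) We have $T(H_0-\lambda)=0$, so each $T^*\varphi$ is a solution. Conversely, let $u$ be a solution. Apply (13) and (14) with $v=R_+g$ to get $|\langle u,g\rangle|\le C[u]\|Tg\|$ for all $g\in B$. By the Riesz representation theorem, $u=T^*\varphi$ for some $\varphi\in\mathfrak h$. ∎

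## 6. Proof of Theorem 2(a)–(c)

Given §5, we can follow the Fredholm scheme of [H, Ch. 14].

**Amplitudes.** Let $u\in\mathcal E$ and $f=-Vu\in B$. By Proposition 9(b) there are $\varphi_\pm\in\mathfrak h$ with
$$u=T^*\varphi_-+R_+f=T^*\varphi_++R_-f. \tag{16}$$
By (11) and the injectivity of $T^*$,
$$\varphi_+=\varphi_-+2\pi i\,Tf. \tag{17}$$
Hence $u\simeq(E_-+E_+)\varphi_-+2\pi iE_+Tf=E_-\varphi_-+E_+\varphi_+$. By Proposition 9(a) the amplitudes are unique and depend continuously on $u$. This proves (a).

**Conservation of flux.** Since $V$ is symmetric, (16) and (11) give
$$0=\operatorname{Im}\langle u,f\rangle=\operatorname{Im}\langle\varphi_-,Tf\rangle+\pi\|Tf\|^2 .$$
By (17), $\|\varphi_+\|^2-\|\varphi_-\|^2$ equals $4\pi$ times the right side. So $\|\varphi_+\|=\|\varphi_-\|$. The conditions $\varphi_-=0$, $\varphi_+=0$ and $u\in\mathcal N$ are therefore equivalent. By (16) and (17),
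$$\mathcal N=\ker(1+R_+V)=\ker(1+R_-V),\qquad TV\mathcal N=0, \tag{18}$$
where the kernels are taken in $B^*$.

**Existence.** The operator $R_+V$ is compact on $B^*$. So $\dim\mathcal N<\infty$, and the range of $1+R_+V$ has codimension $\dim\mathcal N$. For $v\in\mathcal N$ and $u\in B^*$,
$$\langle(1+R_+V)u,Vv\rangle=\langle Vu,(1+R_-V)v\rangle=0 .$$
By (18), $V$ is injective on $\mathcal N$. Comparing codimensions, the range of $1+R_+V$ is exactly the annihilator of $V\mathcal N$. This annihilator contains $T^*\mathfrak h$, because $TV\mathcal N=0$.

Thus for every $\varphi_-\in\mathfrak h$ the equation
$$(1+R_+V)u=T^*\varphi_- \tag{19}$$
has a solution. It belongs to $\mathcal E$ and has incoming amplitude $\varphi_-$. The same argument with the signs exchanged shows that every $\varphi_+$ occurs. So both amplitude maps induce isomorphisms, and $S(\lambda)$ is unitary.

Let $L$ be a bounded right inverse of $1+R_+V$ on its range. By (17), $S(\lambda)-1=-2\pi i\,TVLT^*$, which is compact. This proves (b).

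**The case $\mathcal N=0$.** Since $V$ is compact and symmetric, it maps bounded weak-$*$ convergent sequences to norm convergent sequences in $B$. So $A_\varepsilon=VR_0(\lambda+i\varepsilon)$ converges strongly on $B$ to $A_0=VR_+$. If $(1+A_0)f=0$, then $R_+f\in\mathcal N$, so $f=0$. As $A_0$ is compact, $1+A_0$ is invertible.

Suppose that $\varepsilon_i\to0$, $\|f_i\|_B=1$ and $(1+A_{\varepsilon_i})f_i\to0$. By compactness of $V$, a subsequence of $(f_i)$ converges. Its limit is a unit vector in $\ker(1+A_0)$, which is impossible. Hence the inverses $(1+A_\varepsilon)^{-1}$ exist and are uniformly bounded for small $\varepsilon$, and they converge strongly. Therefore
$$R(\lambda+i\varepsilon)f=R_0(\lambda+i\varepsilon)(1+A_\varepsilon)^{-1}f\ \longrightarrow\ R_+(1+VR_+)^{-1}f$$
in the weak-$*$ sense. It follows that $(1+R_+V)^{-1}=1-R(\lambda+i0)V$. Now (c) follows from (19) and (17). ∎

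## 7. Proof of Theorem 2(d)

Fix $k\in\mathbb N$. For $0<\eta\le1$ put $w(t)=\big((1+t)/(1+\eta t)\big)^k$, $t\ge0$. This function is bounded and nondecreasing. It satisfies $w(t+t')\le(1+t')^kw(t)$, and $w(Ct)\le C^kw(t)$ for $C\ge1$.

**Lemma 10.** Let $\lambda\notin\tau$ and $f\in B$, and suppose that $u=R_+f=R_-f$. Then
$$\|w(|n|)u\|_{B^*}\le C\|w(|n|)f\|_B,$$
with $C$ independent of $\eta$.

*Proof.* Fix $x_0\in\mathbb T^d$. The vectors $\theta$ for which $\theta\cdot\nabla h(x_0)$ is positive definite on $\ker(h(x_0)-\lambda)$ form a nonempty open cone. This cone contains linearly independent integer vectors $\theta^1,\dots,\theta^d$, and $w(|n|)\le C\sum_iw(|\theta^i\cdot n|)$. Let $\theta$ be one of them, and let $\chi\ge0$ be smooth with small support near $x_0$. By (2) and a partition of unity, it suffices to prove
$$\sup_l\,w(|l|)\,\|p_l\chi(D)u\|\le C\sum_lw(|l|)\,\|p_lf\|. \tag{20}$$

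*A bound in the complex domain.* Put $P=h(x)-\lambda$ and $Q=\theta\cdot\nabla h(x)$. Near $x_0$ we have $Q\ge c-CP^2$. Let $y\ge0$ and $\varepsilon>0$ be small, let $v\in\mathbb C^N$, and put $g=(P-iyQ-i\varepsilon)v$. Taking the imaginary part of $\langle g,v\rangle$ gives
$$(cy+\varepsilon)|v|^2\le|g||v|+Cy|Pv|^2\le|g||v|+Cy|g|^2+Cy(y+\varepsilon)^2|v|^2 .$$
So $(y+\varepsilon)|v|\le C|g|$. Since $h(x-iy\theta)=h(x)-iyQ+O(y^2)$, we obtain
$$\|(h(x-iy\theta)-\lambda-i\varepsilon)^{-1}\|\le C/(y+\varepsilon). \tag{21}$$

*One-sided decay of the kernel.* Let $G=\chi\,(h-\lambda-i\varepsilon)^{-1}$ and
$$G_l(x)=\frac1{2\pi}\int_0^{2\pi}G(x+t\theta)e^{ilt}\,dt .$$
Then $p_lG(D)p_{l'}=G_{l-l'}(D)p_{l'}$. For $K\ge1$ define
$$\tilde\chi(x,y)=\psi(y)\sum_{j\le K}\frac{(-iy\,\theta\cdot\nabla)^j\chi(x)}{j!},$$
where $\psi$ is a cutoff with small support that equals $1$ near $0$. Then $(\partial_y+i\theta\cdot\nabla)\tilde\chi=O(y^K)$. Apply Stokes' formula on the half-cylinder $\zeta=t-iy$, $y\ge0$, to
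$$\tilde\chi(x+t\theta,y)\,\big(h(x+\zeta\theta)-\lambda-i\varepsilon\big)^{-1}e^{il\zeta}.$$
By (21), uniformly in $x$ and $\varepsilon$,
$$\|G_l\|\le C_K\int_0^1y^{K-1}e^{-|l|y}\,dy\le C_K(1+|l|)^{-K}\qquad(l\le0).$$
Since $(G^*)_l=(G_{-l})^*$, the same bound holds for $(G^*)_l$ when $l\ge0$. Moreover $\operatorname{Im}G\ge0$, so $\|(\operatorname{Im}G)_l\|\le\|(\operatorname{Im}G)_0\|\le C$. From $G-G^*=2i\operatorname{Im}G$ we conclude that $G_l$ and $(G^*)_l$ are uniformly bounded for all $l$.

*Conclusion.* For $l\ge0$ use $u=R_-f$. Letting $\varepsilon\to0$ in the bounds for $G^*$, we get by Fatou's lemma
$$\|p_l\chi(D)u\|\le C\sum_{l'\ge l}\|p_{l'}f\|+C_K\sum_{l'<l}(1+l-l')^{-K}\|p_{l'}f\| .$$
In the first sum $w(l)\le w(|l'|)$. In the second, $w(l)\le(1+l-l')^kw(|l'|)$. Taking $K\ge k$ proves (20) for $l\ge0$. For $l<0$ use $u=R_+f$ and the bounds for $G$ in the same way. ∎

Now let $u\in\mathcal N$. By (18), Lemma 10 applies with $f=-Vu$. Split $Vu$ into its parts on $|n|\le\rho$ and $|n|>\rho$. By (SR),
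$$\|wu\|_{B^*}\le C\|wVu\|_B\le\epsilon_\rho\|wu\|_{B^*}+C_\rho\|u\|_{B^*},$$
where $\epsilon_\rho$ and $C_\rho$ do not depend on $\eta$, and $\epsilon_\rho\to0$ as $\rho\to\infty$. The left side is finite because $w$ is bounded. Choose $\rho$ with $\epsilon_\rho\le1/2$, absorb the first term, and let $\eta\to0$. This gives $(1+|n|)^ku\in B^*$ for every $k$. Since $\ell^2\subset B_0^*$, it follows that $\mathcal N=\ker_{\ell^2}(H-\lambda)$. ∎

## References

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.

[AIM] K. Ando, H. Isozaki, H. Morioka, *Spectral properties of Schrödinger operators on perturbed lattices*, Ann. Henri Poincaré 17 (2016), 2103–2171; arXiv:1408.2076.

[BFS] M. Ballesteros, G. Franco Córdova, H. Schulz-Baldes, *Limit absorption and Green function estimates for matrix-valued periodic operators*, arXiv:2512.08335.

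[BS] E. Blåsten, J. Sylvester, *Translation-invariant estimates for operators with simple characteristics*, arXiv:1607.06214.

[D] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996), 497–540.

[GN] C. Gérard, F. Nier, *The Mourre theory for analytically fibered operators*, J. Funct. Anal. 152 (1998), 202–219. The authors' later correction is discussed in [P].

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I, II*, Springer, 1983.

[M] R. B. Melrose, *Geometric Scattering Theory*, Cambridge University Press, 1995.

[P] O. Poisson, *Spectral analysis of the discrete Maxwell operator: the limiting absorption principle*, arXiv:2310.04067.

[PR] D. Parra, S. Richard, *Spectral and scattering theory for Schrödinger operators on perturbed topological crystals*, Rev. Math. Phys. 30 (2018); arXiv:1607.03573.

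[T] Y. Tadano, *Construction of Isozaki–Kitada modifiers for discrete Schrödinger operators on general lattices*, Ann. H. Lebesgue 8 (2025), 255–276.

[YC] Y. Yomdin, G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.
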